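\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\A{{\cal A}}
\def\T{{\cal T}}
\def\E{{\mathbb E}}
\def\Ent{{\rm Ent}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A conditionally tight bound for optimization problems with semi-algebraic critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an optimization problem on $n$ semi-algebraic objects with $t\ge2$ degrees of freedom. Suppose that it has a sequential decision procedure that takes $D\ge n$ steps and compares its parameter only with critical values of pairs of objects. We solve every such problem in
\[
O^*\left(n^{2t/(3t+2)}D^{(2t+1)/(3t+2)}+D\right)
\]
randomized expected time. This improves the general theorem of Katz and Sharir, and also its subsequent improvement by Chan and Huang, for every $t$ and throughout the range of $D$ in which their bounds exceed $O^*(D)$. For near-linear decision procedures the best exponent drops from $8/7$ to $9/8$ when $t=2$, and from $6/5$ to $13/11$ when $t=3$.

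We also prove a matching conditional lower bound. If an algorithm that uses the decision procedure as a black box achieved a smaller exponent, anywhere in that range, then Hopcroft's problem in $\reals^t$ with one planted incidence could be solved, non-uniformly, in $O(N^{2t/(t+1)-\eps})$ time, for all continuous distributions of the $N$ points and $N$ hyperplanes.
\end{abstract}

\section{Introduction}

In this paper we study the class of geometric optimization problems formulated by Katz and Sharir~\cite{KS}. The input is a set $S$ of $n$ objects, each specified by $t$ real parameters. A semi-algebraic predicate $\Pi(o,o';r)$ of constant complexity assigns to each pair of objects a \emph{critical value} $r_{o,o'}$, so that $\Pi(o,o';r)$ holds exactly when $r\ge r_{o,o'}$. We want to find an optimum $r^*$, with the help of a \emph{decision procedure} that tells us, in $D$ steps, whether a given $r$ is at least $r^*$. The procedure learns about $r$ only by choosing pairs of objects and comparing $r$ with their critical values.

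For example, let $S$ be a planar point set and let $r_{o,o'}$ be the distance between $o$ and $o'$. The \emph{reverse shortest path problem} asks for the least $r$ such that two designated points can be joined by a path with a prescribed number of edges, none longer than $r$. The decision procedure is a breadth-first search, which takes near-linear time but is hard to parallelize. Parametric search~\cite{Me} is therefore of little use.

\medskip
\noindent{\bf Earlier work.}
Any problem in this class can be solved by a binary search over the critical values, implemented by range searching, in $O^*(n^{2t/(t+1)}+D)$ time. (The notation $O^*(\cdot)$ suppresses a factor $n^\eps$, for an arbitrarily small fixed $\eps>0$.) Ben Avraham et al.~\cite{BFKKS} introduced a faster method for planar distances. It first \emph{shrinks} an interval around $r^*$ until only $M$ critical values remain in it. It then simulates the decision procedure, \emph{bifurcating} at comparisons whose outcome is unknown, in $O^*(M^{1/2}D)$ time. Katz and Sharir~\cite{KS} extended the method to arbitrary $t$; see also Kaplan et al.~\cite{KKSS}. Chan and Huang~\cite{CH} reduced the cost of shrinking to $O^*((n^2/M)^{t/(t+1)}+D)$, which gives the best general bound that we know of.

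Kaplan et al.\ ask whether the number of bifurcation phases can be reduced. Har-Peled~\cite{HP} showed, by an adversary argument, that the factor $M^{1/2}$ is unavoidable if bifurcation is viewed purely as the exploration of a tree.

\medskip
\noindent{\bf The new bound.}
Our algorithm (Theorem~\ref{th:main}) keeps using the geometry during the exploration. Put $Q=n^{2t}/D^{t+1}$. For $n\le D\le n^{2t/(t+1)}$ the three bounds, up to $O^*(1)$ factors, are as follows.
\[
\begin{array}{l|c|c|c}
 & \text{general} & t=2,\ D=n & t=3,\ D=n\\ \hline
\text{Katz and Sharir} & D\cdot Q^{1/(3t-1)} & n^{6/5} & n^{5/4}\\
\text{Chan and Huang} & D\cdot Q^{1/(3t+1)} & n^{8/7} & n^{6/5}\\
\text{this paper} & D\cdot Q^{1/(3t+2)} & n^{9/8} & n^{13/11}
\end{array}
\]
Chan and Huang also reach the exponent $9/8$ for one particular problem, reverse shortest paths in unweighted unit-disk graphs, by exploiting a grid structure of that problem.

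The idea is to make one unresolved comparison pay for many others. For a parameter $m$, we use the sampling scheme of \cite{CH} to obtain a set of pairs that is likely to meet any given set of $m$ pairs. We cannot afford to search this sample. We only split it into about $m^2$ range-searching subproblems, each of cost about $D$, and solve a random $1/m$ fraction of them. About $m$ subproblems then remain relevant, but we do not know which. The bifurcation finds them: whenever it gets stuck on $m$ unresolved comparisons, one of them points to a relevant subproblem, which we solve. It can thus get stuck only about $m$ times.

\medskip
\noindent{\bf A matching lower bound.}
One would like to solve all these problems in $O^*(D)$ time. In Section~\ref{sec:lower} we show that this is impossible, and that our exponent is optimal for every $t$ and every $D=n^\delta$ with $1\le\delta<2t/(t+1)$, subject to two qualifications. First, the algorithm must use the decision procedure as a black box, as do all three algorithms in the table. Individual problems may well be easier. Second, we assume that Hopcroft's point-hyperplane incidence problem is hard on average, against non-uniform programs, for at least one continuous input distribution. This is stronger than the usual worst-case conjecture, from which we have not been able to derive the bound. An unconditional result would imply a superlinear real RAM lower bound for critical value selection, and no such bound is known.

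\section{The machinery: Blocks of critical values and guided bifurcation}

We work in the real RAM model, with arithmetic operations, comparisons, real roots of constant-degree polynomials and random bits, but without the floor function. We fix $t\ge2$, put $\alpha=t/(t+1)$, and identify the objects with points in $\reals^t$. Pairs are ordered. For now the decision procedure is deterministic. Each of its comparisons is specified by its pair of objects. (Earlier algorithms look only at the critical value of the pair; ours also looks at the pair itself.)

We maintain an open interval $I=(r^-,r^+)$ with $r^-<r^*\le r^+$. Initially $I=\reals$, and it only shrinks. A pair is \emph{live} if its critical value lies in $I$. To \emph{resolve} a list of $k$ real numbers is to shrink $I$ so that it contains none of them. By sorting and binary search, this takes $O((k+D)\log (k+1))$ time.

\subsection{Covering the live pairs by blocks}

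We say that a set \emph{crosses} a region if it meets the region but does not contain it. We use the following form of the multilevel polynomial partition.

\begin{theorem}[Matou\v{s}ek and Pat\'akov\'a~{\cite[Theorems 1.1 and 1.3]{MP}}] \label{th:mp}
There is a constant $K=K(t)$ such that, for each constant $s>1$, any finite $A\subset\reals^t$ can be partitioned in $O(|A|)$ expected time into a set $A^*$ of size at most $s^K$ and $O(1)$ sets $A_{ij}$, $1\le i\le t$, with the following properties. There are $s_1,\ldots,s_t\in[s,s^K]$ with $|A_{ij}|\le |A|/s_i$. Each $A_{ij}$ comes with a semi-algebraic region $\tau_{ij}\supseteq A_{ij}$ of constant complexity. For each $i$, a semi-algebraic range of constant complexity crosses at most $cs_i^{1-1/t}$ of the regions $\tau_{ij}$, where $c$ depends only on $t$ and on the complexity of the range.
\end{theorem}

The next lemma is a variant of the truncated primal-dual recursion of \cite{BFKKS,KS}, run in the manner of parametric search. Call a pair of reals $x,y\ge1$ \emph{balanced} if $x\le y^t$ and $y\le x^t$. Equivalently, $\max\{x,y\}\le(xy)^\alpha$.

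\begin{lemma} \label{lem:blocks}
Let $L\ge1$, let $(x,y)$ be balanced with $xL,yL=O(n)$, and let $A,B\subseteq S$ satisfy $|A|\le xL$ and $|B|\le yL$. In $O^*(L(xy)^\alpha+D)$ expected time we can shrink $I$ and construct $O^*((xy)^\alpha)$ products $A'\times B'$, with $|A'|,|B'|=O(L)$, that together contain all the pairs of $A\times B$ that remain live.
\end{lemma}

\noindent{\bf Proof.}
Fix a large constant $s$. We build a tree of subproblems $(A,B,x,y)$, each satisfying the assumptions of the lemma. A subproblem with $\max\{x,y\}\le s^{2K}$ is a leaf, and we output its product. Otherwise suppose that $x\ge y$; the other case is symmetric.

Apply Theorem~\ref{th:mp} to $A$, and treat each point of $A^*$ as an additional singleton region with $i=1$. Such a region is never crossed. For $o\in B$ put $\gamma_o(r)=\{u\in\reals^t\mid\Pi(u,o;r)\}$. For each region $\tau$, the sets
\[
\{r\mid \gamma_o(r)\cap\tau=\emptyset\}\qquad\text{and}\qquad\{r\mid\tau\subseteq\gamma_o(r)\}
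\]
consist of $O(1)$ points and intervals, computable in constant time by quantifier elimination~\cite{BPR}. We resolve all their endpoints. After that, $\gamma_o(r)$ misses $\tau$ for all $r\in I$, or contains it for all $r\in I$, or crosses it for all $r\in I$. If $u\in A\cap\tau$ and $(u,o)$ is live, then $\Pi(u,o;r)$ is not constant on $I$, so the third case holds.

For each $i$, concatenate the sets $A_{ij}$ and cut the list into runs of length $\lfloor xL/s_i\rfloor$, the last one possibly shorter. There are at most $2s_i+1$ runs, and each $A_{ij}$ meets at most two of them. For each run $A'$, list the objects of $B$ whose range crosses some $\tau_{ij}$ with $A_{ij}\cap A'\ne\emptyset$. These lists have total length at most $2c\,yL\,s_i^{1-1/t}$. Cut each list into pieces $B'$ of length $\lfloor yL/s_i^{1/t}\rfloor$, the last one possibly shorter. This length is positive because $y^t\ge x\ge s_i$. We obtain $O(s_i)$ children $(A',B',x',y')$, with an implied constant independent of $s$, where
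\[
x'=x/s_i,\qquad y'=y/s_i^{1/t}.
\]
The children, over all $i$, contain all the live pairs of $A\times B$. They are balanced: $x'\le (y')^t$ is inherited from the parent, and $y'\le x\le(x/s^K)^2\le(x')^t$.

Define the weight of a subproblem as $(xy)^\alpha\ge1$, and let $W$ be the weight of the root. A child of type $i$ has $1/s_i$ times the weight of its parent. Hence the depth is at most $\log_sW$, and the total weight grows from one level to the next by at most a factor $C$ that is independent of $s$. Each level therefore weighs at most $W^{1+\log_sC}$, which is $O^*(W)$ for large $s$. This bounds the number of leaves.

Apart from resolving, a subproblem costs $O((x+y)L)=O(L(xy)^\alpha)$ expected time and generates that many endpoints. We resolve the endpoints of an entire level together, so the decision procedure is called $O(\log^2n)$ times. $\Box$

\medskip
To \emph{clear} a product is to shrink $I$ until it has no live pair. A product with both sides of size at most $b$ can be cleared in
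\begin{equation} \label{eq:clear}
O^*(b^{2\alpha}+D)
\end{equation}
expected time. Indeed, we apply Lemma~\ref{lem:blocks} with $L=1$ and $x=y=b$, and resolve the critical values of the $O^*(b^{2\alpha})$ pairs in the output.

\subsection{Shrinking the number of live blocks} \label{sec:shrink}

Assume that $n\le D\le n^{2\alpha}$. Let $m$ be the largest power of $2$ not exceeding $(n^{2t}/D^{t+1})^{1/(3t+2)}$, and put
\[
z=m^{(3t+2)/(2t)},\qquad L=2n/z .
\]
Since $D\ge n$ and $t\ge2$, we have
\begin{equation} \label{eq:par}
m^3\le n,\qquad m\le z\le m^2,\qquad L\ge1,\qquad L^{2\alpha}=O(D).
\end{equation}

\noindent{\bf Step 1: Sampling objects.}
For $j=0,\ldots,\log_2m$, form $A_j$ by $\lceil 2^jn/m\rceil$ independent uniform draws from $S$, and $B_j$ by $\lceil n/2^j\rceil$ such draws. Repeat this independently $c_0\log^2n$ times, for a large constant $c_0$. We call the resulting sets $A_j\times B_j$ the \emph{sampled products}. This scheme and its analysis are due to Chan and Huang; we give the proof of the version that we need.

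\begin{lemma}[after Chan and Huang~\cite{CH}] \label{lem:hit}
Any fixed set of $m$ pairs meets some sampled product with probability at least $1-n^{-10}$.
\end{lemma}

\noindent{\bf Proof.}
Regard the pairs as directed edges. For some $j\le\log_2m$, the objects with outdegree in $[2^j,2^{j+1})$ account for at least $m/(1+\log_2m)$ edges, so there are at least $m/(2^{j+1}(1+\log_2m))$ such objects. The set $A_j$ contains one of them with probability $\Omega(1/\log n)$. Given this, $B_j$ contains one of its out-neighbors with probability at least $1-1/e$. The repetitions give the asserted bound. $\Box$

\medskip
\noindent{\bf Step 2: Constructing the blocks.}
Apply Lemma~\ref{lem:blocks} to each sampled product $A_j\times B_j$, with the above $L$ and with $x=2^jz/m$ and $y=z/2^j$. Then $|A_j|\le xL$ and $|B_j|\le yL$. Both $x$ and $y$ lie in $[1,z]$, and $(xy)^\alpha=(z^2/m)^\alpha=m^2\ge z$, so $(x,y)$ is balanced. We obtain $O^*(m^2)$ products, which we call \emph{blocks}, in $O^*(Lm^2+D)=O^*(mD)$ expected time. We store both sides of each block as sorted arrays. By (\ref{eq:clear}) and (\ref{eq:par}), a block can be cleared in $O^*(D)$ expected time.

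\medskip
\noindent{\bf Step 3: Sampling blocks.}
Select each block independently with probability $1/m$, and clear the selected blocks. This takes $O^*(mD)$ expected time. Call a block \emph{live} if it contains a live pair.

\begin{lemma} \label{lem:few}
The expected number of live blocks after Step 3 is at most $2m$.
\end{lemma}

\noindent{\bf Proof.}
Fix the outcome of Step 2. For a block $\beta$, let $\beta^+$ be its smallest critical value that is at least $r^*$, and let $\beta^-$ be its largest critical value below $r^*$ (or $+\infty$ and $-\infty$, respectively, if there is none). Once $\beta$ has been cleared, we have $\beta^-\le r^-$ and $r^+\le\beta^+$. A live block violates one of these inequalities. It therefore precedes all the selected blocks, either in increasing order of $\beta^+$ or in decreasing order of $\beta^-$. Both orders, with ties broken arbitrarily, are fixed before the selection. In each of them the expected number of blocks preceding all selected ones is at most $m$. $\Box$

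\subsection{Guided bifurcation} \label{sec:bifur}

We now simulate the decision procedure. We maintain a number $h$ such that its first $h$ steps are the same for all $r\in I$, together with its memory after these steps. Initially $h=0$.

A \emph{phase} explores the next $\lceil D/m\rceil$ steps in a depth-first manner, as in \cite{BFKKS,KKSS}. Each branch carries an open interval $J$, initially $I$. A comparison with a critical value outside $J$ has a known outcome. At a comparison with a value inside $J$ we create a \emph{fork}, split $J$ at that value, and explore both open parts. A branch ends when it has made $\lceil D/m\rceil$ steps in this phase or when the procedure halts. We log all memory changes and undo them when backtracking. We abandon the exploration as soon as it has $m$ forks, so it takes $O(D)$ time. There are two cases.

\begin{description}
\item[(i)] \emph{There are fewer than $m$ forks.} We resolve their values. The new $I$ lies within the interval of a single branch, and we advance the simulation to the end of that branch.
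\item[(ii)] \emph{There are $m$ forks.} Their values are distinct and lie in $I$, so they give a set $E$ of $m$ live pairs. We test each pair of $E$ for membership in each block, in $O^*(m^3)=O^*(D)$ total time. If some block meets $E$, we clear one such block. Otherwise the phase \emph{fails}, and we resolve all $n^2$ critical values.
\end{description}

We stop when the simulated procedure halts. At that point it gives the same answer for all $r\in I$. Since $r^-<r^*$, this answer is $r<r^*$, and hence $r^*=r^+$.

\begin{proposition} \label{pr:bifur}
Following Steps 1--3, the simulation takes $O^*(mD)$ expected time.
\end{proposition}

\noindent{\bf Proof.}
There are at most $m$ phases of type (i). A phase of type (ii) that does not fail clears a live block, so by Lemma~\ref{lem:few} the expected number of such phases is at most $2m$. Each of these phases takes $O^*(D)$ expected time.

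It remains to bound the probability of failure. The set $E$ depends on the random choices, but it is determined by $h$ and by the classification of the critical values as lying to the left of, inside, or to the right of $I$. Hence $E$ belongs to a family of at most $(D+1)(n^2+1)^2=O(n^6)$ sets that depends only on the input. By Lemma~\ref{lem:hit}, with probability $1-O(n^{-4})$ every set in this family meets a sampled product. A pair of a sampled product that is live now was also live at the end of Step 2, and so it belongs to a block. Thus failure has probability $O(n^{-4})$. It can occur only once and costs $O(n^2\log n)$ time, so its expected cost is negligible. $\Box$

\subsection{Putting the pieces together}

If $D>n^{2\alpha}$, we clear $S\times S$ in $O^*(D)$ expected time, by (\ref{eq:clear}), and then $r^*=r^+$ as above. Otherwise, Sections~\ref{sec:shrink} and~\ref{sec:bifur} find $r^*$ in $O^*(mD)$ expected time. Substituting the value of $m$ gives our main result.

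\begin{theorem} \label{th:main}
Let $S$ be a set of $n$ objects with $t\ge2$ degrees of freedom, whose critical values are defined by an $r$-monotone semi-algebraic predicate $\Pi(o,o';r)$ of constant complexity. Suppose that a procedure decides whether $r\ge r^*$ in at most $D\ge n$ steps, and accesses $r$ only by choosing pairs $o,o'\in S$ and comparing $r$ with $r_{o,o'}$. Then $r^*$ can be computed by a Las Vegas algorithm in expected time
\[
O^*\left(n^{2t/(3t+2)}D^{(2t+1)/(3t+2)}+D\right).
\]
For $D=O^*(n)$ this is $O^*(n^{(4t+1)/(3t+2)})$.
\end{theorem}

\noindent{\bf Remark.}
The theorem also holds for a Las Vegas decision procedure with expected running time $D$. Restart the procedure after every $2D$ steps, let it give up after $O(\log n)$ attempts, and fix its random bits in advance. There are only $O(n^2)$ inequivalent values of $r$, so with high probability it gives up on none of them. If it ever does, we restart the entire algorithm.

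\section{Applications}

\noindent{\bf (i) Reverse shortest paths in disk graphs.}
Kaplan et al.~\cite{KKSS} give $O^*(n)$-time decision procedures for the unweighted and weighted versions of this problem, which compare $r$ only with distances between pairs of disks. We have $t=2$ for congruent disks and $t=3$ for arbitrary disks.

\medskip
\noindent{\bf (ii) The discrete Fr\'echet distance with one-sided shortcuts.}
The decision procedure of \cite{BFKKS} takes linear time in any fixed dimension $d$, and compares $r$ only with distances between input points. Here $t=d$.

\medskip
\noindent{\bf (iii) Reverse shortest paths among homothets in $\reals^3$.}
Fix a norm whose unit ball is strictly convex and semi-algebraic of constant complexity. The distance between two of its balls is the distance between their centers minus the two radii, so $t=4$. Agarwal et al.~\cite[Theorem 1.1]{AKS} maintain $n$ such balls, after $O^*(n^{3/2})$ expected preprocessing time, under deletions and nearest-neighbor queries, in $O^*(n^{1/2})$ amortized expected time per operation. Run a breadth-first search that keeps the undiscovered balls in this structure. To process a ball, repeatedly find its nearest undiscovered neighbor and delete it, until that neighbor is farther than $r$. This is a decision procedure of the required kind, with $D=O^*(n^{3/2})$.

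\medskip
Theorem~\ref{th:main} now gives the following bounds.

\begin{theorem}
The following problems can be solved in the stated expected time.

\noindent(i) Unweighted or weighted reverse shortest paths: $O^*(n^{9/8})$ for unit-disk graphs and $O^*(n^{13/11})$ for disk graphs.

\noindent(ii) The discrete Fr\'echet distance with one-sided shortcuts in $\reals^d$, $d\ge2$: $O^*(n^{(4d+1)/(3d+2)})$.

\noindent(iii) Unweighted reverse shortest paths among homothets in $\reals^3$, as above: $O^*(n^{43/28})$.
\end{theorem}

The general method of \cite{CH} gives the exponents $8/7$, $6/5$, $4d/(3d+1)$ and $20/13$, respectively. The exponent stated in \cite{AKS} for (iii) is $62/39$.

\section{Why the exponent is hard to improve} \label{sec:lower}

\noindent{\bf Black-box algorithms.}
In this section the objects are points and non-vertical hyperplanes in $\reals^t$. Write a point as $(x,y)\in\reals^{t-1}\times\reals$, and represent the hyperplane $y=\langle a,x\rangle-c$ by $(a,c)$. The predicate is $|y+c-\langle a,x\rangle|\le r$, so the critical value of a point and a hyperplane is their vertical distance.

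We model the decision procedure by a tree of depth at most $D$. A node is \emph{idle} and has one child, or it \emph{tests} the predicate on a specified pair and has two children, or it is a leaf labeled yes or no. The path followed by $r$ ends in yes exactly when $r\ge r^*$. A \emph{black-box algorithm} is a randomized real RAM algorithm that receives the objects and learns the tree by \emph{probes}. It may probe the root or a child of a probed node, at unit cost, and it then learns the kind of the node and its label. The algorithm of Theorem~\ref{th:main} works in this model.

\medskip
\noindent{\bf The planted Hopcroft problem.}
A \emph{flag} is a point together with a hyperplane through it. Let $\mu$, $\nu$ and $\phi$ be probability distributions on points, hyperplanes and flags. Call the triple \emph{continuous} if $\mu$, $\nu$ and both marginals of $\phi$ have densities on $\reals^t$. An \emph{$(N_1,N_2)$-instance} consists of a \emph{background} of $N_1-1$ points drawn from $\mu$ and $N_2-1$ hyperplanes drawn from $\nu$, and of one flag drawn from $\phi$, all independently. The points and the hyperplanes are listed in random order. The task is to find the flag, which is almost surely the only incidence.

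Hopcroft's problem for $N$ points and $N$ hyperplanes can be solved in $O(N^{2\alpha})$ time~\cite{CZ}, and in the plane this is optimal for partitioning algorithms~\cite{Er}. We assume that the exponent cannot be lowered for all continuous distributions.

\medskip
\noindent{\bf Hypothesis $H_t$.}
\emph{There is no $\eps>0$ such that, for all large $N$, every continuous triple has a real RAM program, of length and running time at most $N^{2t/(t+1)-\eps}$, that solves an $(N,N)$-instance with probability at least $0.9$. The program may depend on $N$ and on the triple, and may contain real constants.}

\medskip
Fix $1\le\delta<2\alpha$, and put
\[
D=n^\delta,\qquad \kappa=\frac{2t-\delta(t+1)}{3t+2}\in(0,1/3).
\]
The bound of Theorem~\ref{th:main} is $O^*(n^{\delta+\kappa})$. Suppose that a black-box algorithm $\A$ finds $r^*$, with probability at least $0.9$, in $O(n^{\delta+\kappa-\eps})$ time, where we may assume that $0<\eps<\kappa$. We will refute $H_t$.

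Modify $\A$ so that, after computing its answer, it probes the entire path followed by that answer. Let $T=\Theta(n^{\delta+\kappa-\eps})$ bound the resulting running time, and stop $\A$ after $T$ steps on any input, valid or not. Throughout, $n$ is large, $[m]=\{1,\ldots,m\}$, and the integers $m,k,N_1,N_2$ satisfy
\begin{equation} \label{eq:sizes}
m=\Theta(n^\kappa),\qquad k=\lceil 2m\ln m\rceil,\qquad n=m(N_1+k-1)+(N_2+k-1).
\end{equation}
In particular $T=o(mD)$ and $m^2=o(D)$.

\subsection{Extracting an unknown flag}

Take a background as above, add $k$ independent flags from a distribution $\psi$, and shuffle the points and the hyperplanes. Give each point an independent uniform \emph{level} in $[m]$. With probability at least $1-1/m$, every level contains the point of some flag. Let $(p_\ell,h_\ell)$ be the flag of level $\ell$ whose point comes first in the list.

\medskip
\noindent{\bf The objects.}
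Choose a uniform $\sigma\in[m]^m$. Let $\eta>0$ be a small number, to be fixed below, and put
\[
v_\ell(d)=\eta\Bigl(\sum_{j<\ell}\sigma_j(m+1)^{-j}+d\,(m+1)^{-\ell}\Bigr).
\]
Replace every point of level $\ell$ by $m$ copies, raised vertically by $v_\ell(1),\ldots,v_\ell(m)$. Together with the hyperplanes, these form a list $S(\sigma)$ of $n$ objects. We can construct it without knowing which points belong to flags.

\medskip
\noindent{\bf The decision tree.}
Put $w=\lfloor D/(4m)\rfloor$. The tree $\T$ has $m$ \emph{stages}. Stage $\ell$ tests the $m$ copies of $p_\ell$ against $h_\ell$. Each sequence of outcomes is followed by a path of $w$ idle nodes. We call the last of these a \emph{gate}, and define its \emph{count} as the number of tests in this stage that came out true. A gate with count $\sigma_\ell$ leads to stage $\ell+1$, or to a yes-leaf if $\ell=m$. Any other gate leads to $mw$ further idle nodes and then to a leaf, all regarded as part of stage $\ell$. This leaf says yes if and only if the count exceeds $\sigma_\ell$.

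The depth is at most $m^2+2mw+1\le D$. The tree says yes exactly when the vector of counts is lexicographically at least $\sigma$. This is a monotone property of the graph of pairs that satisfy the predicate. Put $r^*=v_m(\sigma_m)$. We have $v_\ell(\sigma_\ell)\le r^*<v_\ell(\sigma_\ell+1)$ for each $\ell$, so the counts at $r^*$ equal $\sigma$. At any smaller $r$ no count is larger and the last one is smaller. Hence $\T$ is a valid decision procedure for $r^*$.

\medskip
\noindent{\bf The search.}
Choose a uniform $i\in[m]$, and draw the random bits of $\A$ once and for all. Obtain $\T_i$ from $\T$ by replacing everything below each gate of stage $i$ by an endless idle path, regarded as part of stage $i$. To answer probes to $\T_i$ we only need $\sigma_1,\ldots,\sigma_{i-1}$ and the positions of $p_\ell,h_\ell$ in the lists, for $\ell\le i$.

Given a list $S$ of objects, run $\A$ on $S$ and $\T_i$, and stop it early once it has made $\lfloor mw/10\rfloor$ probes in stage $i$. Let $\Lambda(S)$ be the set of counts of the gates of stage $i$ that it has probed. Each gate costs $w$ probes of its own, so $|\Lambda(S)|\le m/10$.

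Let $\sigma'$ be $\sigma$ with $\sigma_i$ replaced by $0$. Let $S_j$ be the list in which the first $j$ points are copied using $\sigma$ and the remaining ones using $\sigma'$. These lists lead from $S(\sigma')$ to $S(\sigma)$. If $\Lambda(S(\sigma'))\ne\Lambda(S(\sigma))$, a binary search finds an index $j$ with $\Lambda(S_{j-1})\ne\Lambda(S_j)$, and we output the $j$th point. The search takes $O(T\log n)$ time.

\begin{lemma} \label{lem:search}
There is an $\eta>0$, independent of $\psi$, such that with probability at least $1/2$ the search outputs the point of a flag whose level exceeds $i$.
\end{lemma}

\noindent{\bf Proof.}
Consider the run of $\A$ on $S(\sigma)$ and $\T$, which does not depend on $i$. With probability at least $0.9-o(1)$, the tree $\T$ is defined and the run finds $r^*$. It then probes a gate with count $\sigma_\ell$ in every stage $\ell$. At most $10T/(mw)=o(m)$ stages receive more than $mw/10$ probes. If $i$ is not one of them, the run reaches no leaf below a wrong gate of stage $i$. It therefore coincides with the run on $\T_i$ up to and including its first probe of a gate of stage $i$ with count $\sigma_i$. Thus
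\[
\Pr[\sigma_i\in\Lambda(S(\sigma))]\ge0.9-o(1).
\]
Neither $S(\sigma')$ nor $\T_i$ depends on $\sigma_i$, so $\Pr[\sigma_i\in\Lambda(S(\sigma'))]\le0.1$. Hence the search outputs a point with probability at least $0.8-o(1)$. The level of this point exceeds $i$, since otherwise $S_{j-1}=S_j$.

We next show that the output is unlikely to be a background point. Fix $j$, suppose that the $j$th point $(x,y)$ is in the background, and condition on everything except $y$. Passing from $S_{j-1}$ to $S_j$ raises all its copies by the same amount $\theta\in[0,\eta]$. So $\Lambda(S_{j-1})=F(y)$ and $\Lambda(S_j)=F(y+\theta)$, for some function $F$ with finitely many values.

For each of the finitely many settings of the discrete choices, the outcome of $T$ steps of $\A$ is a semi-algebraic function of the coordinates and of $\eta$. The number of discontinuities of $F$ is therefore at most some $R$ that depends neither on $\eta$ nor on the other coordinates. It follows that $F(y)\ne F(y+\theta)$ with probability at most
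\[
R\cdot\E_x\Bigl[\,\sup_{b\in\reals}\ \Pr\nolimits_\mu\bigl[\,b\le y\le b+\eta\mid x\,\bigr]\Bigr].
\]
Since $\mu$ has a density, this tends to $0$ with $\eta$, by dominated convergence. Choose $\eta$ so that it is at most $1/(10n)$. Summing over $j$, a background point is output with probability at most $0.1$. $\Box$

\medskip
Given an $(N_1,N_2)$-instance, a \emph{$\psi$-trial} adds $k-1$ flags drawn from $\psi$, shuffles, and performs the above search. It chooses $(p_\ell,h_\ell)$, for $\ell\le i$, among the added flags only, and gives up if one is missing. The trial \emph{succeeds} if it outputs the planted point. The planted hyperplane can then be found by a linear scan.

\begin{lemma} \label{lem:trial}
If the planted flag is itself drawn from $\psi$, a $\psi$-trial succeeds with probability at least $1/(2k)$.
\end{lemma}

\noindent{\bf Proof.}
The $k$ flags are independent and identically distributed. So we may first perform the experiment of Lemma~\ref{lem:search}, and only then declare a uniformly chosen flag to be the planted one. With probability at least $1/(2k)$, its point is the output and its level exceeds $i$. In this event the planted flag plays no role in $\T_i$, so the trial performs exactly the same computation. $\Box$

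\subsection{Amplifying the success probability}

Plain repetition does not suffice, since the successes might be concentrated on a few backgrounds or a few flags. We handle the backgrounds by resampling, an idea used for planted $k$-SUM by Agrawal et al.~\cite{ASSVV}. We handle the flags by a greedy covering argument, in the spirit of Impagliazzo's hard-core lemma~\cite{Im}. The next lemma is a standard consequence of Shearer's entropy inequality.

\begin{lemma} \label{lem:noise}
Let $X$ be a random vector with independent coordinates, and let $G(X)\in[0,1]$ have mean $g>0$. Obtain $Y$ by keeping each coordinate of $X$, independently, with probability $\rho$, and resampling it otherwise. Then $\widetilde G(X)=\E[G(Y)\mid X]$ satisfies $\Pr[\widetilde G<g/2]\le\sqrt{2\rho\ln(1/g)}$.
\end{lemma}

\noindent{\bf Proof.}
For a density $u$ with respect to the law of $X$, write $\Ent(u)=\E[u\ln u]$. Take $u=G/g$, so that $\Ent(u)\le\ln(1/g)$. For a set $J$ of coordinates, let $u_J=\E[u\mid X_J]$ be the marginal density. The chain rule and the convexity of relative entropy give
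\[
\Ent(u_J)\le\sum_{j\in J}\bigl(\Ent(u_{[j]})-\Ent(u_{[j-1]})\bigr).
\]
The density $\widetilde G/g$ is the average of $u_J$ over the random set $J$ of kept coordinates. By convexity, $\Ent(\widetilde G/g)\le\rho\,\Ent(u)$. Pinsker's inequality now yields
\[
\Pr[\widetilde G<g/2]\le2\,\E\bigl[\max\{1-\widetilde G/g,0\}\bigr]=\E\bigl|\widetilde G/g-1\bigr|\le\sqrt{2\rho\ln(1/g)}.\qquad\Box
\]

\begin{proposition} \label{pr:amp}
Under (\ref{eq:sizes}), every continuous triple has a program, of length and running time $O(mT\log^6n)$, that solves an $(N_1,N_2)$-instance with probability at least $0.95$. The implied constant does not depend on the triple.
\end{proposition}

\noindent{\bf Proof.}
Put $\rho=1/\ln^2n$. A \emph{noisy $\psi$-trial} keeps each input point and hyperplane with probability $\rho$, replaces the others by fresh samples from $\mu$ and $\nu$, and runs a $\psi$-trial. Our program is a sequence of noisy trials with all their random choices fixed, each followed by a scan that checks its output. We construct it one trial at a time.

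Let $U$ be the set of instances on which no trial chosen so far succeeds, and suppose that $\Pr[U]>1/20$. Let $\Phi$ be the set of flags $f$ with $\Pr[U\mid f]\ge1/40$. Then $\phi(\Phi)\ge1/40$. Let $\psi$ be $\phi$ conditioned on $\Phi$.

Let $G_f(X)$ be the success probability of a $\psi$-trial with planted flag $f$ and background $X$, and let $g(f)$ be its mean over $X$. By Lemma~\ref{lem:trial}, $\E_{f\sim\psi}[g(f)]\ge1/(2k)$. The flags with $g(f)\ge1/(4k)$ contribute at least $1/(4k)$ to this expectation. For each such $f\in\Phi$, Lemma~\ref{lem:noise} shows that, conditioned on $f$, with probability at least $1/40-o(1)\ge1/50$ the instance lies in $U$ and satisfies $\widetilde G_f(X)\ge g(f)/2$.

A noisy trial keeps both members of $f$ with probability $\rho^2$, so it succeeds with probability at least $\rho^2\widetilde G_f(X)$. Hence the probability that the instance lies in $U$ and the noisy trial succeeds is at least
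\[
\frac1{40}\cdot\frac1{50}\cdot\frac{\rho^2}{2}\cdot\frac1{4k}.
\]
Some setting of the random choices of the trial does at least as well, and we append it to the program. After $O(k/\rho^2)=O(m\log^5n)$ rounds we have $\Pr[U]\le1/20$. Each trial needs $O(T)$ stored constants and $O(T\log n)$ time. $\Box$

\subsection{Completing the reduction}

It remains to pass to instances with $N$ points and $N$ hyperplanes. Put
\[
q=\bigl\lceil N^{\kappa/(t-1+\kappa)}\bigr\rceil,\qquad m=q^{t-1},\qquad N_1=\lceil 2N/q^t\rceil,\qquad N_2=\lceil 2N/q\rceil,
\]
and define $k$ and $n$ by (\ref{eq:sizes}). Then $n=\Theta(N/q)=\Omega(N^{3/4})$ and $m=\Theta(n^\kappa)$, as required.

The cutting lemma~\cite{Ch} states that, for any finite set of hyperplanes, $\reals^t$ can be divided into $O(q^t)$ possibly unbounded simplices, whose interiors each meet at most a $1/(2q)$ fraction of the hyperplanes. Apply it to a finite $1/(2q)$-approximation of $\nu$ with respect to simplices. Then slice the simplices of large $\mu$-measure by parallel hyperplanes, which is possible because $\mu$ has a density. We obtain $O(q^t)$ open cells of constant complexity. Each has $\mu$-measure at most $q^{-t}$ and meets a hyperplane drawn from $\nu$ with probability at most $1/q$.

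For each cell, collect in $O(N)$ time the input points in it and the input hyperplanes that meet it. Skip the cell if there are more than $N_1$ points or more than $N_2$ hyperplanes, or if it contains the planted point with probability zero. Otherwise, pad the two lists to lengths $N_1$ and $N_2$, using $\mu$ conditioned on lying in the cell and $\nu$ conditioned on meeting it. (If a condition has probability zero, omit it.) Shuffle the lists, and run the program of Proposition~\ref{pr:amp} for these two distributions and for $\phi$ conditioned on its point lying in the cell.

Almost surely the planted point lies in some cell, and then the planted hyperplane meets that cell. By Chebyshev's inequality, the cell is skipped with probability $o(1)$. If it is not skipped, the padded lists are distributed exactly as an $(N_1,N_2)$-instance of the conditioned triple, which is continuous. We thus succeed with probability at least $0.95-o(1)$, and by averaging we can fix the padding samples and the shuffles.

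Finally, $\delta+2\kappa=\alpha(2-\kappa)$ and $n^{2-\kappa}=\Theta(N^2/q^{t+1})$, so $mT=O(n^{-\eps}N^{2\alpha}/q^t)$. Also $N=O(nq)=O(mT)$. The total length and running time of the program are therefore
\[
O\bigl(q^t\,mT\log^6n\bigr)=O\bigl(N^{2\alpha}n^{-\eps}\log^6n\bigr),
\]
which is at most $N^{2\alpha-\eps/2}$ for large $N$. This contradicts $H_t$, and we have proved the following.

\begin{theorem} \label{th:lower}
Let $t\ge2$, $1\le\delta<2t/(t+1)$ and $\eps>0$, and put $D=n^\delta$. Under Hypothesis $H_t$, no black-box algorithm computes $r^*$, with probability at least $0.9$, for all inputs with $n$ objects and a decision tree of depth at most $D$, in time
\[
O\left(n^{2t/(3t+2)-\eps}\,D^{(2t+1)/(3t+2)}\right).
\]
This holds already for vertical distances between points and hyperplanes in $\reals^t$, and for decision trees that test a monotone graph property.
\end{theorem}

By Markov's inequality, the same applies to the expected running time of Las Vegas algorithms. Under $H_t$, the exponent in Theorem~\ref{th:main} is thus the best possible for black-box algorithms.

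\end{document}
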